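\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}
\newtheorem{propo}{Proposition}[subsection]
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\br}[1]{\Vert #1\Vert_{br}}

\begin{document}
\title{The bridge norm of words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove Turaev's genus estimates for the bridge metric on words with arbitrary coefficients, and strengthen them in two ways. For the words of curves on surfaces we determine, up to an additive error of one, the best estimate that the linking pairing can give.
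\end{abstract}
\maketitle

\section{Introduction}

A generic closed curve on an oriented surface is recorded by a word in which every letter occurs twice and carries a sign. Turaev \cite{tw} replaced the signs by elements of any set $\alpha$ with an involution $\tau$, and called the resulting objects nanowords. In \cite{cw} he formed the group $\N_c$ of nanowords up to cobordism. It carries the bridge norm $\br{\cdot}$ and the associated metric $\rho_{br}$, modelled on the genus of singular surfaces in 3-manifolds. Allowing cyclic shifts gives a pseudo-metric $\rho_{wbr}$.

The main theorems of \cite{cw} construct a homomorphism $p:w\mapsto p_w$ from $\N_c$ to a group of pairings, and show that
\[
2\rho_{br}(w,v)\geq\sigma_\varphi(p_w\oplus p_v^-),\qquad
2\rho_{wbr}(w,v)\geq\sigma_\varphi(p_w\oplus p_v^-)-1.\tag{$*$}
\]
The genus $\sigma_\varphi$ is defined for any coefficient homomorphism $\varphi$, but the proof of $(*)$ uses 3-manifolds and requires $\varphi(\alpha)\subset\{+1,-1\}\subset\ZZ$. No such $\varphi$ exists if $\tau$ has a fixed point. The first open problem of \cite{cw} asks for a combinatorial proof, with a view to other $\varphi$.

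These estimates descend from Carter's obstruction \cite{ca} and from Turaev's bound for the slice genus of virtual strings \cite{vs}. Boden, Chrisman and Gaudreau \cite{bcg} applied a graded version to virtual knots. Chen \cite{ch} found curves that are not slice although the genus of their pairing vanishes. Non-slice words over a one-letter alphabet were found in \cite{im}, \cite{ma}. We know of no published improvement of $(*)$.

We prove $(*)$ for all $\alpha$, $\tau$ and $\varphi$, which solves Turaev's problem. We also replace $\sigma_\varphi$ by a single number $\nu$, the isotropy defect. It dominates every $\sigma_\varphi$ and can be twice as large as all of them. If the letters of $w$ lie over distinct orbits of $\tau$, then $\br w=\nu(p_w)/2$. Behind this equality is a description of the bridge norm as a minimal genus of chord diagrams. A second strengthening involves coverings of nanowords. In the manner of Gilmer's theorem for knots \cite{gi}, it shows that the bridge norm is unbounded on the kernel of $p$ whenever $\tau\neq\mathrm{id}$.

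We then ask how much the pairing can say. The factor $2$ in $(*)$ is optimal whenever $2\varphi\neq0$. For the alphabet $\{+,-\}$ of curves we prove much more: for every $x$ in the image of $p$, the bridge norms of the nanowords in $p^{-1}(x)$ are exactly the integers $\geq m(x)$, where
\[
\lceil\sigma(x)/2\rceil\leq m(x)\leq\lceil\sigma(x)/2\rceil+1
\]
and both values occur. This converse, like the definition of $\nu$, is in the spirit of Taylor's work on Seifert forms \cite{ta}.

Our main results are thus the estimates (Theorems \ref{main} and \ref{cover}), the formula for the bridge norm (Theorem \ref{exact}), and the optimality statements (Theorems \ref{fiber} and \ref{sharp}). We do not decide whether the bridge norm is bounded over a one-letter alphabet. Over every larger alphabet we show that it is not.

Sect.\ 2 fixes the definitions, and Sect.\ 3 treats chord diagrams. The estimates are proved in Sect.\ 4 and 5. The optimality theorems are stated in Sect.\ 6 and proved in Sect.\ 7 -- 9 by means of curves on surfaces. No 3-manifolds are used.

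\section{Nanowords and their pairings}

We recall the definitions of \cite{cw} in a form suited to our proofs.

\subsection{Entries and moves}
A nanoword $w$ is a word in which every letter $A$ has two entries $i_A<j_A$ and a projection $|A|\in\alpha$. Let $\theta$ exchange $i_A$ and $j_A$, and define the \emph{labels} $\ell(i_A)=|A|$, $\ell(j_A)=\tau|A|$. Up to isomorphism, a nanoword is thus a finite ordered set with a fixed-point-free involution $\theta$ and a map $\ell$ to $\alpha$ such that $\ell\theta=\tau\ell$. The opposite nanoword $w^-$ has the reverse order and the labels $\tau\ell$. The \emph{shift} moves the first entry to the end and keeps $\theta$ and $\ell$.

A \emph{bridge} is a $\theta$-invariant union of disjoint intervals of entries, with a fixed-point-free involution $\kappa$ such that $\kappa\theta=\theta\kappa$ and $\ell\kappa=\tau\ell$. We require $\kappa$ to map each of these intervals onto one of them, reversing the order. A pair of distinct intervals exchanged by $\kappa$ is an \emph{arch}. A bridge move deletes a bridge; it is a \emph{surgery} if there are no arches. The third homotopy move is
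\[
xAByACzBCt\mapsto xBAyCAzCBt,\qquad |A|=|B|=|C|.
\]
The other two homotopy moves are surgeries.

The number $\rho_{br}(w,v)$ is the least total number of arches in a sequence of these moves and their inverses leading from $w$ to $v$. Allowing shifts as well defines $\rho_{wbr}$. Set $\br w=\rho_{br}(w,\emptyset)$. Nanowords at $\rho_{br}$-distance $0$ are \emph{cobordant}, and those cobordant to $\emptyset$ are \emph{slice}. Cobordism classes form a group $\N_c$ under concatenation, with $w^{-1}=w^-$, and $\rho_{br}$ is a bi-invariant metric on it \cite[Sect.\ 9]{cw}.

\subsection{Pairings}
Let $\pi$ be the abelian group generated by $\alpha$ with relations $a+\tau(a)=0$. A \emph{pairing} $p$ consists of finitely many letters with projections to $\alpha$, a symbol $s$, and an alternating $\pi$-valued form $e$ on the free abelian group $\Lambda_p$ that they generate. The \emph{signed letters} $A$ and $-A$ have labels $|A|$ and $\tau|A|$. A \emph{short vector} is a signed letter, or the sum of two signed letters with equal labels and distinct underlying letters. A \emph{filling} consists of $s$ and of short vectors in which every letter occurs exactly once. (In \cite{cw} the signs of short vectors are normalized, which changes nothing.)

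The pairing $p^-$ has the form $-e$. The pairing $p\oplus q$ is the part of the orthogonal sum $\Lambda_p\oplus\Lambda_q$ generated by the letters and by $(s,s)$. A pairing is \emph{hyperbolic} if its form vanishes on some filling, and $p,q$ are \emph{cobordant} if $p\oplus q^-$ is hyperbolic.

Throughout, $\varphi$ is an additive homomorphism from $\pi$ to a field $F$; a domain may be replaced by its field of fractions. For a filling $\lambda$, let $\sigma_\varphi(\lambda)$ be half the rank of $\varphi e$ on $\lambda$. The genus $\sigma_\varphi(p)=\min_\lambda\sigma_\varphi(\lambda)$ is a cobordism invariant \cite[Theorem 6.2.2]{cw}.

\subsection{The pairing of a nanoword}
For pairs of entries $\delta=\{i<j\}$ and $\delta'=\{i'<j'\}$ that are equal or disjoint, set
\[
\chi_\delta(m)=\sign(m-i)-\sign(m-j),\qquad
\lk(\delta,\delta')=\tfrac12\bigl(\chi_\delta(i')-\chi_\delta(j')\bigr).
\]
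We identify a letter with its pair of entries. The pairing $p_w$, with group $\Lambda_w$, is defined by
\[
e(A,s)=\sum_D\lk(A,D)|D|,\quad
e(A,B)=2(A\circ B-B\circ A)+\lk(A,B)(|A|+|B|).
\]
Here $A\circ B$ is the sum of $|D|$ over the letters with $i_A<i_D<j_A$ and $i_B<j_D<j_B$. One has $p_{wv^-}=p_w\oplus p_v^-$, and the third homotopy move does not change $e$ \cite[Sect.\ 7.2, 7.4]{cw}.

For $x=x_ss+\sum x_AA\in\Lambda_w$, define two functions on the entries by
\[
d_x(i_A)=-d_x(j_A)=x_A,\qquad
x(i)=x_s+\sum_Ax_A\chi_A(i)=x_s+\sum_jd_x(j)\sign(i-j).
\]

\begin{lemma}
For all $x,y\in\Lambda_w$,
\begin{equation}\label{local}
e(x,y)=\sum_{\{i,\theta i\}}\frac{x(i)\,y(\theta i)-x(\theta i)\,y(i)}2\;\ell(i).
\end{equation}
\end{lemma}
\begin{proof}
The coefficients are integers because $x(i)\equiv x(\theta i)\pmod 2$, and likewise for $y$. Each term is unchanged when $i$ is replaced by $\theta i$. For $(x,y)=(A,s)$, the term of a letter $D$ is $\lk(A,D)|D|$. For $(x,y)=(A,B)$ with $A\neq B$, the letters $D\neq A,B$ contribute $2(A\circ B-B\circ A)$, while $D=A$ and $D=B$ each contribute $\lk(A,B)|D|$.
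\end{proof}

\section{Matchings}

\subsection{A formula for the bridge norm}
A \emph{matching} of a nanoword is a fixed-point-free involution $\mu$ of its entries such that $\mu\theta=\theta\mu$ and $\ell\mu=\tau\ell$. For instance, $\theta$ is a matching. The orbits of $\mu$ are called \emph{chords}. Place the entries in order on the boundary of a disk and attach an untwisted band for each chord. The genus of the resulting surface is the \emph{genus} $g(\mu)$. Up to sign, the matrix $\lk$ of the chords is the intersection matrix of this surface. Hence it has rank $2g(\mu)$ over every field. Matchings of genus zero appear in the sliceness criterion of Fedoseev and Manturov \cite{fm}.

\begin{theor}\label{exact}
The norm $\br w$ is the least genus of a matching of a nanoword cobordant to $w$.
\end{theor}

\subsection{Three lemmas}

\begin{lemma}\label{planar}
A nanoword $w$ with a matching $\mu$ of genus $0$ is slice.
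\end{lemma}
\begin{proof}
We construct a nanoword $Z$ admitting surgeries both to $w$ and to $\emptyset$. Let $1,\dots,n$ be the entries of $w$. For $0\leq j\leq n$, let $P_j$ be the increasing sequence of those $i$ for which $i\leq j<\mu i$. Let $P_j^*$ be the sequence of the corresponding $\mu i$, in the reverse order. Between the entries $j$ and $j+1$ insert an interval of new points which is a copy of $P_j^*P_j$. The resulting ordered set $Z$ splits into the blocks $P_{i-1}\,i\,P_i^*$. Since no two chords are linked, each block reads $P_iP_i^*$ or $P_{i-1}P_{i-1}^*$.

Let $\kappa$ reflect each inserted interval, and let $\kappa'$ reflect each block. Consider the graph on $Z$ whose edges are the orbits of $\kappa$ and $\kappa'$. It consists of one path for each chord $\{i<j\}$, running from $i$ to $j$ through all their copies. This path has $2(j-i+1)$ vertices. As $j-i$ is odd, this is a multiple of $4$.

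We can add $4r$ vertices to any one path. Its first edge joins the two central points of the block of $i$. Insert $2r$ points on each side of $i$, so that the centre of the block becomes $z_{-2r},\dots,z_{2r+1}$ with $z_0=i$. Declare $z_{2m-1}z_{2m}$ and $z_{-2m}z_{1-2m}$, for $1\leq m\leq r$, to be new inserted intervals. The old inserted intervals are not broken, and the reflection of the enlarged block sends $z_m$ to $z_{1-m}$. The first edge is thus replaced by the path
\[
z_0,\ z_1,\ z_2,\ z_{-1},\ z_{-2},\ z_3,\ \dots,\ z_{-2r},\ z_{2r+1}.
\]
So we may assume that all paths have the same even number $M$ of vertices.

For any entry $i$ of $w$, let $i=i[0],i[1],\dots,i[M-1]=\mu i$ be its path. Set $\theta(i[m])=(\theta i)[m]$ and $\ell(i[m])=\tau^m\ell(i)$. Both rules respect the identity $i[m]=(\mu i)[M-1-m]$, and $\theta$ has no fixed point, because $M$ is even. Thus $Z$ is a nanoword. The involutions $\kappa$ and $\kappa'$ commute with $\theta$ and change labels by $\tau$. They define surgeries from $Z$ to $w$ and to $\emptyset$.
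\end{proof}

\begin{lemma}\label{swap}
Split the entries of a nanoword into intervals, $w=x_1x_2x_3x_4x_5$. Let $v=x_1x_4x_3x_2x_5$, with the same $\theta$ and $\ell$. Then $\rho_{br}(w,v)\leq1$.
\end{lemma}
\begin{proof}
Take two further copies $i',i''$ of every entry $i$, with labels $\tau\ell(i)$ and $\ell(i)$, and let $\theta$ act on each of the three layers. Writing a bar for reversal, consider
\[
x_1\,\bar x_1'x_1''\;\,x_2\;\bar x_2'\bar x_3'\;x_3\;\,x_4\,\bar x_4'x_4''\;\,x_3''x_2''\;\,x_5\,\bar x_5'x_5''.
\]
The involution $i'\leftrightarrow i''$ defines a bridge whose only possible arch is formed by $\bar x_2'\bar x_3'$ and $x_3''x_2''$. Its deletion leaves $w$. The involution $i\leftrightarrow i'$ defines a surgery, which leaves $v$.
\end{proof}

\begin{lemma}\label{arch}
If a bridge move with $r$ arches transforms $w$ into $v$, then $wv^-$ has a matching of genus at most $r$.
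\end{lemma}
\begin{proof}
Use $\kappa$ on the bridge, and match every other entry of $w$ with its copy in $v^-$. The chords of one arch have identical rows in the matrix $\lk$. The chords belonging to no arch are pairwise unlinked. Hence $\lk$ vanishes on a subspace of codimension $r$, and its rank is at most $2r$.
\end{proof}

\subsection{Proof of Theorem \ref{exact}}
We first show that $\br w\leq g(\mu)$ for any matching $\mu$ of $w$. If $g(\mu)=0$, this is Lemma \ref{planar}. Otherwise there are linked chords $\{i,i'\}$ and $\{j,j'\}$. By Lemma \ref{swap}, the nanowords
\[
w=y_1\,i\,y_2\,j\,y_3\,i'\,y_4\,j'\,y_5,\qquad v=y_1\,i\,i'\,y_4\,y_3\,y_2\,j\,j'\,y_5
\]
are at distance at most $1$. For $w$, the disk and the two bands of these chords form a torus with one hole, whose boundary reads $y_1y_4y_3y_2y_5$. So $\mu$, viewed as a matching of $v$, has genus $g(\mu)-1$, and induction applies.

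Conversely, let $w=w_0,\dots,w_n=\emptyset$ be a sequence of moves with $\br w$ arches. In $\N_c$ we have $w=\prod_iw_{i-1}w_i^-$. Omit the factors coming from third homotopy moves, which are slice. Lemma \ref{arch} provides matchings of the other factors, and the genus is additive under concatenation. \qed

\subsection{Examples}
1. The matching $\theta$ shows that a nanoword with $n$ letters has bridge norm at most $n/2$; compare the bound $n-1$ of \cite[Sect.\ 9.3]{cw}. The induction above is a version for words of the crossed saddle move of \cite{bcg}.

2. It is asked in \cite[Sect.\ 7.5]{cw} whether $ABCADCBD$ is slice when $|A|=\tau|B|$ and $|C|=|D|$. It is, since $(1\,2)(3\,8)(4\,7)(5\,6)$ is a matching of genus $0$.

\section{The isotropy defect}

\subsection{The main estimate}
The \emph{isotropy defect} $\nu(p)$ of a pairing is the least number of generators of a group $V/L$, where $V\subset\Lambda_p$ is spanned by a filling and $L\subset V$ is a subgroup with $s\in L$ and $e(L,L)=0$. A form that vanishes on a subspace of codimension $d$ has rank at most $2d$. Therefore $\nu(p)\geq\sigma_\varphi(p)$ for every $\varphi$.

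\begin{theor}\label{main}
For all nanowords $w,v$ over any $(\alpha,\tau)$,
\[
2\rho_{br}(w,v)\geq\nu(p_w\oplus p_v^-),\qquad 2\rho_{wbr}(w,v)\geq\nu(p_w\oplus p_v^-)-1.
\]
In particular, $(*)$ holds for every $\varphi$.
\end{theor}

\subsection{Isotropic subgroups from matchings}
For a matching $\mu$ of $w$, set
\[
V_\mu=\{x\in\Lambda_w: d_x\circ\mu=-d_x\},\qquad L_\mu=\{x\in V_\mu: x(\mu i)=x(i)\text{ for all }i\}.
\]

\begin{lemma}\label{iso}
The group $V_\mu$ is spanned by a filling, $s\in L_\mu$, $e(L_\mu,L_\mu)=0$, and $V_\mu/L_\mu$ is free of rank at most $2g(\mu)$.
\end{lemma}
\begin{proof}
An entry $i$ determines a signed letter $x$ with $d_x(i)=1$, and its label is $\ell(i)$. An orbit of $\langle\theta,\mu\rangle$ has two or four elements. In the first case it gives a signed letter in $V_\mu$. In the second it gives the sum of the signed letters of $i$ and $\theta\mu i$, whose labels agree. These short vectors and $s$ form a basis of $V_\mu$. The function of $s$ is constant, so $s\in L_\mu$.

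Write the chords as $\delta=\{i_\delta<j_\delta\}$. For $x\in V_\mu$ we have $x(i)=x_s+\sum_\delta d_x(i_\delta)\chi_\delta(i)$, whence
\[
x(i_{\delta'})-x(j_{\delta'})=2\sum_\delta d_x(i_\delta)\lk(\delta,\delta').
\]
Thus $V_\mu/L_\mu$ embeds in the row lattice of $\lk$, which has rank $2g(\mu)$.

Let $x,y\in L_\mu$. In (\ref{local}), the terms of $i$ and $\mu i$ have equal coefficients and opposite labels. They cancel unless $\mu i=\theta i$, and in that case the coefficient is zero.
\end{proof}

Lemmas \ref{arch} and \ref{iso} give the combinatorial proofs of Formula 7.4.1 and Lemma 9.4.4 of \cite{cw} requested there.

\subsection{Correspondences}
A \emph{correspondence of defect at most $d$} from $p$ to $q$ is a pair of subgroups $L\subset V\subset\Lambda_p\oplus\Lambda_q$ such that:
\begin{itemize}
\item[(a)] $(s,s)\in L$, and the form $e_p\oplus(-e_q)$ vanishes on $L$;
\item[(b)] $V/L$ is generated by $d$ elements;
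\item[(c)] $V$ contains a filling of $p\oplus q^-$.
\end{itemize}
For a \emph{weak} correspondence we ask (c) only of $V^+=V+\ZZ(s,0)=V+\ZZ(0,s)$. The number of generators of a finitely generated abelian group does not increase in subgroups or quotients. Intersecting with the span of the filling, we get $\nu(p\oplus q^-)\leq d$, or $\nu(p\oplus q^-)\leq d+1$ in the weak case.

\begin{lemma}\label{comp}
Correspondences compose as relations, and their defects add. The same holds for weak correspondences.
\end{lemma}
\begin{proof}
Let $(L,V)$ go from $p_1$ to $p_2$, and $(L',V')$ from $p_2$ to $p_3$. Condition (a) is clear. Let $U$ be the group of triples $(x,y,z)$ with $(x,y)\in V$ and $(y,z)\in V'$, and define $U_0$ likewise from $L,L'$. Then $U/U_0$ embeds in $V/L\oplus V'/L'$ and maps onto $(V'\circ V)/(L'\circ L)$. This gives (b).

For (c) we follow \cite[Lemma 5.4.1]{cw}. Start from a letter of $p_1$ or $p_3$ and pass alternately along short vectors of the two fillings. Choose their signs so that consecutive vectors share a signed letter of $p_2$. All signed letters met have the same label. The chain stops at another letter of $p_1$ or $p_3$, or at a one-letter vector. Adding its vectors in $V$ and in $V'$ separately gives a short vector of $V'\circ V$. One such vector for each chain, together with $(s,s)$, is a filling. In the weak case apply this to $V^+$ and $V'^+$, and note that $V'^+\circ V^+\subset(V'\circ V)^+$.
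\end{proof}

In particular, $\nu$ is a cobordism invariant of pairings.

\subsection{Proof of Theorem \ref{main}}\label{pmain}
By Lemma \ref{comp} it suffices to treat a single move; for an inverse move we transpose the correspondence. A bridge move with $r$ arches gives a correspondence of defect at most $2r$, by Lemmas \ref{arch} and \ref{iso}. For the third homotopy move let $L=V$ be the graph of the identity.

A shift turns the first letter $A$ into a letter $A'$ with $|A'|=\tau|A|$ and $\chi_A+\chi_{A'}=2$. The isomorphism sending $A$ to $2s-A'$ and fixing the other generators preserves the functions $x(i)$. By (\ref{local}), it preserves $e$. Its graph is a weak correspondence of defect $0$. \qed

\subsection{Two applications}

\begin{theor}
If the letters of $w$ project to pairwise distinct orbits of $\tau$, then
\[
\br w=\tfrac12\,\nu(p_w)=\tfrac12\rk\bigl(\lk(A,B)\bigr)_{A,B}.
\]
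\end{theor}
\begin{proof}
The right-hand side is $g(\theta)$, and $\nu(p_w)/2\leq\br w\leq g(\theta)$. Every filling spans $\Lambda_w$. If $e(x,s)=0$, then $\sum_Ax_A\lk(A,D)$ is even for every $D$, since the $|D|$ are independent in $\pi/2\pi$. So for any $L$ in the definition of $\nu$, the group $\Lambda_w/L$ maps onto the row space of $\lk$ modulo $2$. Hence $\nu(p_w)\geq2g(\theta)$.
\end{proof}

For example, under this hypothesis $A_1\cdots A_{2k}A_1\cdots A_{2k}$ has norm $k$ and $\nu=2k$. Its pairing has size $2k+1$, so $\sigma_\varphi\leq k$ for every $\varphi$.

The new coefficients are already useful over a finite alphabet with $\tau=\mathrm{id}$.

\begin{propo}\label{two}
If $F$ has characteristic $2$ and $\varphi(a)\neq\varphi(b)$ for some $a,b\in\alpha$, then $\sigma_\varphi(p_w)$ is unbounded.
\end{propo}
\begin{proof}
Start from $A_1A_1\cdots A_mA_m$ with $|A_i|=a$. For each pair $0\leq i<j\leq m$, independently and with probability $1/2$, insert a letter $B$ with $|B|=b$. Put one entry of $B$ inside $A_j$ and the other inside $A_i$, or at the beginning if $i=0$. On the space $\FF_2^m$ spanned by the $A_i$, the linear form $\lk(\cdot,B)$ is $x_i+x_j$, with $x_0=0$. Hence $E(x,y)=\sum_B\lk(x,B)\lk(y,B)$ is a uniformly random symmetric bilinear form.

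Suppose $\sigma_\varphi(\lambda)\leq r$. Since $a,b$ lie in different orbits, no short vector mixes the two kinds of letters. Also $\varphi e(A_i,B)=(\varphi(a)+\varphi(b))\lk(A_i,B)$. The short vectors in the $A_i$ span a space $V\subset\FF_2^m$ of dimension at least $m/2$. The vectors of $V$ unlinked modulo $2$ with all the other short vectors form a subspace $Y$ of codimension at most $r$. On $Y$ the terms of $E$ vanish or cancel in pairs. There are at most $m!\,2^{rm}$ possible spaces $Y$, and $E$ vanishes on a given one with probability at most $2^{-(m/2-r)^2/2}$. For large $m$ the product is less than $1$.
\end{proof}

\section{Coverings}

\subsection{A second estimate}
Fix $\varphi$. Let $H_w$ be the quotient of $\Lambda_w\otimes F$ by the radical of $\varphi e$. It is a symplectic space, of dimension $2h_w$ say. For $\xi\in H_w$, let $w^\xi$ be obtained from $w$ by deleting the letters that are not orthogonal to $\xi$. For $\xi=s$ these are coverings in the sense of \cite[Sect.\ 7.5]{cw}; see also the parity projections of \cite{bcg2}.

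\begin{theor}\label{cover}
Let $g=\br w$. There is an isotropic subspace $\Xi\subset H_w$, orthogonal to some filling, such that $\dim\Xi\geq h_w-2g$ and $\br{w^\xi}\leq g$ for all $\xi\in\Xi$.
\end{theor}

The form has rank at most $4g$ on $\Xi^\perp$, so the theorem contains the inequality $\sigma_\varphi(p_w)\leq2g$. We shall see in Sect.\ \ref{kernel} that it gives arbitrarily large bounds for nanowords with hyperbolic pairing.

\subsection{Proof of Theorem \ref{cover}}
We prove the claim for any sequence of moves from $w$ to $\emptyset$ with $g$ arches, by induction on its length. For $w=\emptyset$ we have $H_w=0$. Let the first move lead to $v$ and have $r$ arches, and let $\Xi_v$ be given by induction. Take the correspondence of Sect.\ \ref{pmain}, and let $L\subset V$ now denote the subspaces that it spans in $H_w\oplus H_v$, with the form negated on $H_v$. Choose Lagrangians $K\supset L$ and $K_v\supset\Xi_v$. Then $K\cap V^\perp$ has codimension at most $2r$ in $K$. Set
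\[
\Xi=\{\xi:(\xi,\eta)\in K\cap V^\perp\text{ for some }\eta\in\Xi_v\}.
\]
The image of $K_v$ under the Lagrangian relation $K$ is a Lagrangian of $H_w$. It contains $\Xi$ with codimension at most $2r+2(g-r)$. Composing the correspondence with a filling orthogonal to $\Xi_v$, as in Lemma \ref{comp}, gives a filling orthogonal to $\Xi$.

It remains to show that $\rho_{br}(w^\xi,v^\eta)\leq r$ when $(\xi,\eta)\in V^\perp$. Consider a bridge move or its inverse. Orthogonality to the short vectors of Lemma \ref{iso} implies that a letter outside the bridge survives in both words or in neither, and that the surviving part of the bridge is $\kappa$-invariant. This part is a bridge with at most $r$ arches.

For the third homotopy move we have $\xi=\eta$. The function of $A-B+C$ takes the values $1,1,-1,-1,1,1$ on $AB$, $AC$, $BC$ and vanishes elsewhere. Note that $y(i+1)-y(i)=d_y(i)+d_y(i+1)$. So by (\ref{local}), the coefficient of $|A|$ in $e(A-B+C,y)$ is $-\frac12$ times the sum of $d_y$ over these six entries, which is zero. Hence either all of $A,B,C$ survive or at most one does. Accordingly $w^\xi$ and $v^\xi$ differ by the same move or coincide. \qed

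\section{Optimality of the estimates}

\subsection{Statements}
Let $\alpha_0=\{+,-\}$, with the involution exchanging the two signs. Here $\pi=\ZZ$, and we write $\sigma$ for the genus given by the inclusion $\ZZ\subset\QQ$.

\begin{theor}\label{fiber}
Let $x$ be the cobordism class of the pairing of a nanoword over $\alpha_0$, and let $m(x)$ be the least bridge norm of a nanoword in $p^{-1}(x)$.
\begin{itemize}
\item[(i)] We have $\lceil\sigma(x)/2\rceil\leq m(x)\leq\lceil\sigma(x)/2\rceil+1$.
\item[(ii)] The first inequality is an equality if $x$ contains some $p_w$ with $e(\cdot,s)=0$.
\item[(iii)] The second inequality is an equality for some $x$.
\item[(iv)] Every integer $\geq m(x)$ is the bridge norm of a nanoword in $p^{-1}(x)$.
\end{itemize}
\end{theor}

\begin{theor}\label{sharp}
Let $(\alpha,\tau)$ be arbitrary, $2\varphi\neq0$, and $k\geq0$. There is a nanoword $w$ with $\br w=k$ and $\sigma_\varphi(p_w)=2k$. If $F$ has characteristic $0$, there are also nanowords $w,v$ with $\rho_{wbr}(w,v)=k$ and $\sigma_\varphi(p_w\oplus p_v^-)=2k+1$.
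\end{theor}

Theorem \ref{sharp} for $\tau\neq\mathrm{id}$ and Proposition \ref{two} for $\tau=\mathrm{id}$ show that the bridge norm is unbounded whenever $\alpha$ has at least two elements.

\section{Curves and their polynomials}

\subsection{Curves}
By a \emph{curve} $f$ on a compact connected oriented surface $\Sigma$ we mean a generic pointed loop, or a generic immersed path with distinct endpoints on $\partial\Sigma$. The entries of its nanoword $w(f)$ are its passages through double points. The label of a passage is the sign of the frame formed by its tangent and the tangent of the other branch. Every nanoword over $\alpha_0$ arises from a loop that is a spine of its surface \cite[Theorem 12.1.1]{cw}. Let $f_A$ be the loop traced between the two entries of $A$. By \cite[Lemma 12.2.1]{cw},
\begin{equation}\label{int}
e(A,B)=2\,f_A\cdot f_B,\qquad e(A,s)=f_A\cdot f,
\end{equation}
where the dot is the intersection number. For a path, this follows by closing it up along a band attached to $\partial\Sigma$. Homotopies will fix the origin and the end. We write $[a,b]=aba^{-1}b^{-1}$.

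\begin{lemma}\label{ribbon}
Let $f$ be a curve with origin $o$, and let $c_1,c_2,\dots$ be disjoint simple closed curves missing $f$. Suppose that $\omega\in\pi_1(\Sigma,o)$ is a product of $k$ commutators modulo the normal subgroup generated by the $c_j$. Then $\omega f$ is homotopic to a curve $f'$ with $\rho_{br}(w(f'),w(f))\leq k$.
\end{lemma}
\begin{proof}
Write $\omega$ as a product of $k$ commutators followed by conjugates of the $c_j^{\pm1}$. Take a small disk meeting $f$ along a boundary arc just after $o$. Attach to it $k$ interlaced pairs of thin, untwisted, immersed bands following the entries of the commutators. For each conjugate, attach a band that follows the conjugating path and ends on its own parallel copy of $c_j$, arriving from the side dictated by the orientation. The detour of $f$ around the disk, the bands and these circles is a curve $f'$ homotopic to $\omega f$.

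Every new double point lies on a side of a band. When a strand crosses a band, match the two consecutive entries on the strand, and match the two entries on the sides of the band. When two bands cross, or a band crosses itself, treat one of the two branches as a pair of strands. The sides of a band are oppositely directed, so matched entries have opposite labels. Match the old entries with their copies in $w(f)^-$. This is a matching of $w(f')w(f)^-$.

Now form an abstract surface from the disk and the bands, a disk filling each circle, and one more disk, glued along the initial arc, whose boundary carries the rest of $f$ and $w(f)^-$. It has genus $k$, and its boundary reads $w(f')w(f)^-$. The chords are realized in it by disjoint arcs: cross-cuts of bands, short arcs along the boundary, and nested arcs in the last disk. A neighborhood of the boundary and these arcs has the genus of the matching, which is therefore at most $k$. Apply Theorem \ref{exact}.
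\end{proof}

\subsection{The polynomial of a curve}
Let $G$ be a torsion-free quotient of $H_1(\Sigma)$. Write $t^c$ for $c\in G\subset\ZZ[G]$, and set $\overline{t^c}=t^{-c}$. Define
\[
P(f)=\sum_A|A|\,(t^{f_A}-t^{-f_A})\in\ZZ[G].
\]
The same formula defines a polynomial for any pairing over $\alpha_0$ whose letters are given classes $[A]\in G$. Over $\alpha_0$, the short vectors are, up to sign, the letters and the sums $|A|A+|B|B$. So the polynomial vanishes if all short vectors of some filling have class $0$. The next lemma is a converse.

\begin{lemma}\label{same}
If $p$ and $q$ have the same polynomial, then $p\oplus q^-$ has a filling whose short vectors $(x,y)$ satisfy $[x]=[y]$.
\end{lemma}
\begin{proof}
List the elements $|A|[A]$ for $A$ in $p$ and $-|A|[A]$ for $A$ in $q$. By assumption, every $c\neq0$ occurs as often as $-c$. Pair the letters accordingly, and leave those of class $0$ unpaired.
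\end{proof}

We compute $P$ by equivariant intersection numbers, as in \cite{il}. Let $\widehat\Sigma$ be the covering with group $G$. For a path $a$ starting at $o$, let $\hat a$ be its lift from a fixed point over $o$. Every element of $H_1(\widehat\Sigma)$ is $\hat a$ for a loop $a$ trivial in $G$. For loops $a,b$,
\begin{equation}\label{fox}
\widehat{ab}=\hat a+t^a\hat b,\qquad\widehat{[a,b]}=(1-t^b)\hat a+(t^a-1)\hat b.
\end{equation}
The form $\langle\zeta,\eta\rangle=\sum_c(t^c\eta\cdot\zeta)\,t^c$ on $H_1(\widehat\Sigma)$ is skew-Hermitian and linear in $\zeta$. It is also defined when $\eta$ is the lift of a path with ends on $\partial\Sigma$. A double point $A$ with $f_A\neq0$ in $G$ yields one intersection of $\hat f$ with each of $t^{\pm f_A}\hat f$, with sign $\pm|A|$. Hence $P(f)=\langle\hat f,\hat f\rangle$ for a loop $f$ trivial in $G$. For a path the same holds with the constant term omitted, since distinct translates of $\hat f$ have distinct endpoints. In both cases $P(f)$ is a homotopy invariant. By Lemma \ref{same} and (\ref{int}), homotopic paths have cobordant pairings. For a path $f$ and a loop $a$ trivial in $G$,
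\begin{equation}\label{add}
P(af)=P(f)+\langle\hat a,\hat f\rangle-\overline{\langle\hat a,\hat f\rangle}+\langle\hat a,\hat a\rangle.
\end{equation}

If $\partial\Sigma\neq\emptyset$, then $H_1(\widehat\Sigma)$ is the module of cycles in the free $\ZZ[G]$-module $\C$ on the lifts of free generators of $\pi_1(\Sigma)$. The form extends sesquilinearly to $\C$: use two nearby base points on $\partial\Sigma$ for its two arguments.

\section{Realization of pairings}

\subsection{The realization lemma}
Let $\Sigma$ have genus $h$ and two boundary circles, joined by a simple arc $\gamma$. Let $\beta$ and $\beta'$ be the boundary loops at its origin and its end, with $\beta\cdot\gamma=\beta'\cdot\gamma=1$. Choose standard generators $a_1,b_1,\dots,a_h,b_h$ in the surface cut along $\gamma$. They span a symplectic lattice $H_0$, and $H=H_1(\Sigma)=H_0\oplus\ZZ\beta$. For a subgroup $W\subset H$, let $I_W\subset\ZZ[H]$ be the ideal generated by the $t^c-1$ with $c\in W$. Put $I_0=I_{H_0}$.

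A sum $Q$ of signed monomials $\pm t^c$, $c\in H$, defines a pairing $p(Q)$ over $\alpha_0$. It has a letter for each summand, with that sign and with class $c$, and $e(A,B)=2[A]\cdot[B]$, $e(A,s)=[A]\cdot\gamma$. Its polynomial is $Q-\overline Q$.

\begin{lemma}\label{real}
Let $2k\leq h$, and let $W$ be spanned by $b_1,\dots,b_h,a_1,\dots,a_{2k}$ and possibly $\beta$. Suppose that $Q-\overline Q\in I_0^2\cap I_W$. After adding handles to $\Sigma$, there are a curve $f_0$ with the endpoints of $\gamma$ and a loop $z$ at its end with the following properties: $\br{w(f_0)}\leq k$, and the curves homotopic to $f_0[z,\beta']$ have pairings cobordant to $p(Q)$. If $\beta\notin W$, we can take $z=1$.
\end{lemma}
\begin{proof}
Set $J=I_0\cap I_W$. We first claim that any $P\in I_0^2\cap I_W$ with $\overline P=-P$ equals $E-\overline E$ for some $E\in JI_0$. Write $P=\sum P_nt^{n\beta}$ with $P_n\in I^2$, where $I$ is the augmentation ideal of $\ZZ[H_0]$. We have $P_0=E_0-\overline{E_0}$ with $E_0\in I$. Since $P_0=2E_0$ in $I/I^2\cong H_0$, in fact $E_0\in I^2$. Thus $E_1=E_0+\sum_{n>0}P_nt^{n\beta}$ lies in $I_0^2$, and $P=E_1-\overline{E_1}$. Let $\psi$ be the endomorphism of $\ZZ[H]$ induced by killing the basis vectors in $W$ and fixing the others. As $\psi P=0$, we may take $E=E_1-\psi E_1$. It lies in $JI_0$ because, for $u,u'\in I_0$,
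\[
uu'-\psi(uu')=(u-\psi u)u'+\psi u\,(u'-\psi u').
\]

The ideal $JI_0$ is generated by finitely many elements $r_i(1-t^{c_i})$, where $r_i\in J$ and $c_i$ is one of the $a_j,b_j$. For each $i$ add a handle away from $\gamma$, with standard generators $l_i,m_i$. Let $G$ be the first homology of the new surface modulo the $m_i$, and set $\mathfrak a=JI_0\,\ZZ[G]$. Consider the cycles
\[
\zeta_0=\sum_{j=1}^k\widehat{[a_{2j-1},a_{2j}]},\qquad\eta_i=\widehat{[l_i,c_i]},\qquad\zeta_1=\zeta_0+\sum_ir_i\eta_i .
\]
Then $\langle\zeta_1,\zeta_1\rangle=E-\overline E$ for some $E\in\mathfrak a$. Indeed, $\zeta_0$ has coefficients in $J$. So $\langle\zeta_0,\zeta_0\rangle\in J^2\subset\ZZ[H]$, and the claim applies to it. The mixed terms come in pairs $E-\overline E$ with $E\in J^2\ZZ[G]\subset\mathfrak a$. The terms $r_i\overline{r_i}\langle\eta_i,\eta_i\rangle$ have this form too, since $\langle\eta_i,\eta_i\rangle$ is of the form $u-\overline u$.

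The loop $m_i$ is freely homotopic to a simple curve that meets $l_i$ once and misses the other generators. Hence $\langle\hat m_i,\hat m_j\rangle=0$. Moreover, $\langle\zeta_1,\hat m_i\rangle$ is a unit times the coefficient $r_i(1-t^{c_i})$ of $\hat l_i$ in $\zeta_1$. These elements generate $\mathfrak a$. For $\zeta=\zeta_1+\sum u_i\hat m_i$ with $u_i\in\ZZ[G]$, we have
\[
\langle\zeta,\zeta\rangle=\langle\zeta_1,\zeta_1\rangle+E'-\overline{E'},\qquad E'=\sum_i\overline{u_i}\,\langle\zeta_1,\hat m_i\rangle .
\]
By the claim, we can choose the $u_i$ so that $\langle\zeta,\zeta\rangle=Q-\overline Q$. Also $\langle\zeta,\hat\gamma\rangle=0$, since $\zeta$ does not involve $\hat\beta$.

Next we represent $\zeta$ by a loop with few commutators. Since $r_i\in I_W$, we can write $\sum r_i\eta_i=\sum_c(t^c-1)\zeta_c$, where $c$ runs over the given basis of $W$ and the $\zeta_c$ are cycles. For loops $y,y'$ trivial in $G$, (\ref{fox}) gives
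\[
\widehat{[ya,y'a']}=\widehat{[a,a']}+(1-t^{a'})\hat y+(t^a-1)\hat y',\qquad\widehat{[c,y]}=(t^c-1)\hat y.
\]
By the first identity, $\zeta_0$ and the terms with $c=a_1,\dots,a_{2k}$ together come from a product of $k$ commutators. The terms with $c=b_j$ and the $u_i\hat m_i$ come from products of conjugates of $b_j^{\pm1}$ and $m_i^{\pm1}$. Let $\omega$ be the product of all these loops. The term with $c=\beta$, if present, comes from a loop $\gamma[z,\beta']\gamma^{-1}$. Lemma \ref{ribbon}, applied to $\gamma$ and the curves $b_j,m_i$, gives $f_0\simeq\omega\gamma$ with $\br{w(f_0)}\leq k$.

Let $f\simeq f_0[z,\beta']$ be a curve. By (\ref{add}), $P(f)=Q-\overline Q$ in $\ZZ[G]$. Take the filling of $p_{w(f)}\oplus p(Q)^-$ given by Lemma \ref{same}. For each of its short vectors $(x,y)$, the homology class of $x$ differs from $[y]\in H$ by a combination of the $m_i$. The class of $f\gamma^{-1}$ is also such a combination. The $m_i$ are orthogonal to each other, to $H$ and to $\gamma$. So, by (\ref{int}), the form vanishes on this filling.
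\end{proof}

\subsection{Proof of Theorem \ref{fiber} (i) and (ii)}
The lower bound follows from Theorem \ref{main}. Let $x$ be the class of $p_w$, and put $k=\lceil\sigma(x)/2\rceil$. Realize $w$ by a loop on a closed surface of genus $h\geq2k$. Cut it open at its origin and remove small disks at the two ends. This gives a path $f$ on a surface $\Sigma$ as above. Choose the simple arc $\gamma$ so that $f\gamma^{-1}$ is null-homologous. This is possible because dragging a boundary circle along a loop changes the class of an arc by that loop modulo $\beta$, and a Dehn twist changes it by $\beta$.

Take a filling of $p_w$ of genus $\sigma(x)$. The $H_0$-components of the classes of its short vectors span a rational space with an isotropic subspace of codimension at most $2k$. Enlarge the latter to a Lagrangian, and let $B$ be its lattice of integer points. The image of these components in $H_0/B$ lies in a direct summand of rank $2k$. Every symplectic basis is realized by standard generators. We can therefore choose the $a_j,b_j$ so that the classes of all the short vectors lie in $W=\langle b_1,\dots,b_h,a_1,\dots,a_{2k},\beta\rangle$. Then $P(f)\in I_W$.

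We now move $P(f)$ into $I_0^2$ by means of one commutator. The covering with group $H/H_0$ has first homology $H_0\otimes\ZZ[t^{\pm\beta}]$. In it the lift of $f\gamma^{-1}$ is divisible by $t^\beta-1$. So it equals the lift of $[\beta,u]$ for some loop $u$ with class in $H_0$. Let $f_1$ be a curve with $f\simeq[\beta,u]f_1$, and put $w_1=w(f_1)$. For $G=H$, the lift $\zeta$ of $f_1\gamma^{-1}$ lies in $I_0\C$. As $\zeta$ is a cycle, its coefficient $\zeta_\beta$ at $\hat\beta$ satisfies $(t^\beta-1)\zeta_\beta\in I_0^2$, whence $\zeta_\beta\in I_0^2$. Since $\langle\zeta,\hat\gamma\rangle$ is a unit times $\zeta_\beta$, (\ref{add}) gives $P(f_1)\in I_0^2$.

For $G=H/W$, the lift of $[\beta,u]$ is $(1-t^u)\hat\beta$, and $\hat\beta$ is a boundary circle. Thus
\[
0=P(f)=P(f_1)\pm(t^u-t^{-u})\quad\text{in }\ZZ[H/W].
\]
Modulo the square of the augmentation ideal this reads $2u=0$. Hence $u=0$ in $H/W$, and $P(f_1)\in I_W$.

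By Lemma \ref{real}, another surface carries a curve $f_2\simeq f_0[z,\beta']$ whose pairing is cobordant to $p_{w_1}$, with $\br{w(f_0)}\leq k$. Glue its circle $\beta'$ to the circle $\beta$ of $\Sigma$. The curve $f_2f$ has nanoword $w(f_2)w$ and is homotopic to $f_0[z,\beta][\beta,u]f_1$. The two commutators merge into one:
\[
[z,\beta][\beta,u]=[z\beta z^{-1},uz^{-1}].
\]
By Lemma \ref{ribbon}, $f_2f$ is homotopic to a curve whose nanoword $w_3$ is at distance at most $1$ from $w(f_0)w_1$. The pairing of $w_3$ is cobordant to $p_{w_1}\oplus p_w$. Therefore $w_3w_1^-$ lies in $p^{-1}(x)$ and has norm at most $k+1$. This proves (i).

Suppose now that $e(\cdot,s)=0$ for $w$. Realize $w$ by a spinal loop $f$ and cap off the boundary. The loops $f,f_A$ generate the homology, so $f$ is null-homologous by (\ref{int}). Add handles until $h\geq2k$, remove a disk away from $f$, and identify the first homology with $H_0$. Then $\hat f$ has coefficients in the augmentation ideal, so $P(f)\in I_0^2$. We have $p_w=p(Q)$ with $Q\in\ZZ[H_0]$. Choose $W$ as before, but without $\beta$. Lemma \ref{real} gives (ii). \qed

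\subsection{Proof of Theorem \ref{sharp}}
Let $c_1,\dots,c_{2n}$ be a basis of a symplectic lattice $H_0$. Given $M\geq0$, choose integers $N_i>M+4\sum_{j<i}N_j$ and set
\[
Q_n=\sum_{i=1}^{2n}N_i\,(t^{2c_i}-2t^{c_i}+1)\in I_0^2 .
\]
Pick $a\in\alpha$ with $2\varphi(a)\neq0$, and identify $\alpha_0$ with $\{a,\tau(a)\}$.

\begin{lemma}\label{rigid}
Let $q$ be a pairing with at most $M$ letters, and let $\lambda$ be a filling of $q\oplus p(Q_n)$. Erasing the letters of $p(Q_n)$ leaves a filling $\lambda'$ of $q$, and $\sigma_\varphi(\lambda)=\sigma_\varphi(\lambda')+n$.
\end{lemma}
\begin{proof}
It suffices to show that the span of $\lambda$ in $(\Lambda_q\oplus H_0)\otimes F$ contains $H_0\otimes F$. Otherwise some linear form $\chi$ vanishes on $\lambda$ but not on $H_0$. Let $i$ be the largest index with $c=\chi(c_i)\neq0$. The $2N_i$ negative letters of class $c_i$ have $\chi(|A|A)=-c$. Each must be paired with a letter of $q$ or with a letter $B$ such that $\chi(|B|B)=c$. None of $2c,-c,0$ equals $c$, so $B$ must have index less than $i$. There are too few such letters.
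\end{proof}

Lemma \ref{real}, with $h=2k$ and $W=H_0$, gives a nanoword $w$ of norm at most $k$ whose pairing is cobordant to $p(Q_{2k})$. Lemma \ref{rigid} gives $\sigma_\varphi(p_w)=2k$. By Theorem \ref{main}, $\br w=k$.

For the second claim, let $y=ABCBAC$ with all projections $a$, and let $v$ be its shift, in which $A$ becomes $A'$. The values of $e(\cdot,s)$ are $a,a,-2a$, both on $A,B,C$ in $p_y$ and on $-A',B,C$ in $p_v$. In characteristic $0$, a filling of $p_y\oplus p_v^-$ of genus $0$ would have to pair $\{A,B\}$ with $\{-A',B\}$. But $e(A,B)=0$ in $p_y$, whereas $e(-A',B)=2a$ in $p_v$. So $\sigma_\varphi(p_y\oplus p_v^-)\geq1$. Taking $M=6$, we get $\sigma_\varphi(p_{yw}\oplus p_v^-)\geq2k+1$ and $\rho_{wbr}(yw,v)\leq k$. By Theorem \ref{main}, both are equalities. \qed

\subsection{Proof of Theorem \ref{fiber} (iii)}
Let $q=p(t^\beta Q_2-Q_2)$. Pairing each monomial of $Q_2$ with its translate gives a filling of genus $1$. A filling orthogonal to $s$ contains a filling of $p(-Q_2)$. This pairing has the same fillings and form as $p(Q_2)$, so the genus is then at least $2$. Thus $\sigma(q)=1$.

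Set $q'=q\oplus p(Q_1)$, where $Q_1$ is formed with $M$ equal to the number of letters of $q$. By Lemma \ref{rigid}, $\sigma(q')=2$, and every filling of $q'$ orthogonal to $s$ has genus at least $3$. Both summands lie in the image of $p$, by Lemma \ref{real} with $h=2$ and $W=H$. The vector $T'=\sum|A|A$ lies in the radical of $q'$, since its class in each summand is zero.

Suppose that a nanoword $w$ of norm at most $1$ has pairing cobordant to $q'$. By Theorem \ref{exact}, we may assume that $w$ has a matching $\mu$ of genus at most $1$. Take a filling of $q'\oplus p_w^-$ on which the form vanishes. Let $U$, respectively $U_0$, consist of the pairs $(y',y)$ in its span with $y\in V_\mu$, respectively $y\in L_\mu$. The forms of $q'$ and $p_w$ agree on $U$ and vanish on $U_0$, and $U/U_0$ is free of rank at most $2$. By Lemma \ref{comp}, the first projection of $U$ contains a filling $\lambda$ of $q'$. Its genus is at most $2$, so it is not orthogonal to $s$. Hence $e(V_\mu,s)\neq0$.

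Let $T=\sum|A|A\in\Lambda_w$. Then $d_T=\ell$, so $T\in V_\mu$. The pair $(T',T)$ is a signed sum of all short vectors of any filling, so it lies in $U$. By (\ref{local}) and the antisymmetry of $\sign(i-j)$,
\[
2e(y,s)=\sum_iy(i)\,d_T(i)=-\sum_iT(i)\,d_y(i).
\]
If $T$ were in $L_\mu$, this would vanish for all $y\in V_\mu$. Hence $(T',T)\notin U_0$. The subgroup $U_0+\ZZ(T',T)$ is then isotropic of corank at most $1$ in $U$. This gives $\sigma(\lambda)\leq1$, a contradiction. So the class $x$ of $q'$ has $\sigma(x)=2$ and $m(x)=2$. \qed

\section{The kernel of $p$}\label{kernel}

\subsection{Words with hyperbolic pairing}

\begin{lemma}\label{chain}
For every $h\geq2$ there are nanowords $\emptyset=w_0,w_1,\dots,w_n$ over $\alpha_0$ with hyperbolic pairings such that $\rho_{br}(w_{i-1},w_i)\leq1$ for all $i$ and $\br{w_n}\geq h/2$.
\end{lemma}
\begin{proof}
Let $\Sigma$ be closed of genus $h$. Let $\Gamma=\pi_1(\Sigma)$, with derived subgroups $\Gamma'\supset\Gamma''$. Intersection with a nonzero $\xi\in H_1(\Sigma;\FF_3)$ defines a threefold covering $\Sigma_\xi$, of genus $3h-2$, with fundamental group $\Gamma_\xi\supset\Gamma'$. The kernel $U_\xi$ of $H_1(\Sigma_\xi;\QQ)\to H_1(\Sigma;\QQ)$ is the orthogonal complement of the deck-invariant classes. It is symplectic of dimension $4h-4$, and is spanned by the classes of finitely many $u\in\Gamma'$. List the commutators
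\[
[u,[a,b]],\qquad[u,c\,[a,b]\,c^{-1}]
\]
for these $u$, for $a,b,c$ in a finite generating set of $\Gamma_\xi$, and for all $\xi$. Call them $\omega_1,\dots,\omega_r$. They lie in $\Gamma''$, so they lift to null-homologous loops on every $\Sigma_\xi$. Set $\omega=\omega_1^{N_1}\cdots\omega_r^{N_r}$. For $G=H_1(\Sigma_\xi)$, the lift of $\omega$ to $\Sigma_\xi$ has polynomial
\[
P_\xi(N)=\sum_{i,j}N_iN_j\langle\hat\omega_i,\hat\omega_j\rangle .
\]

Let $\chi:H_1(\Sigma_\xi)\to\ZZ$ be nonzero on $U_\xi$. We claim that $\chi_*P_\xi(N)$ does not vanish identically in $N$. Consider the character $\varepsilon=\exp(\sqrt{-1}\,\chi)$. The twisted homology $H_1(\Sigma_\xi;\CC_\varepsilon)$ is nonzero. By Poincar\'e duality, $\varepsilon\langle\cdot,\cdot\rangle$ induces a nondegenerate skew-Hermitian form on it. By (\ref{fox}), it is spanned over $\CC$ by the $\widehat{[a,b]}$. The commutators listed for $\xi$ give $(\varepsilon(u)-1)\widehat{[a,b]}$ and its multiples by $\varepsilon(c)$. Some $\varepsilon(u)$ differs from $1$ and some $\varepsilon(c)$ is not real. So the $\hat\omega_i$ span the twisted homology over $\RR$, and the claim follows.

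Each coefficient of $\chi_*P_\xi(N)$ is a sum of some of the finitely many coefficients of $P_\xi(N)$. Choose positive integers $N_i$ at which none of these finitely many sums vanishes, unless it vanishes identically. Then $\chi_*P_\xi(N)\neq0$ for all $\xi$ and all $\chi$ as above.

Start from a small circle and multiply by the factors of $\omega$ one at a time, using Lemma \ref{ribbon}. We obtain nanowords $w_0,\dots,w_n=w$ at consecutive distances at most $1$, where $w=w(f)$ and $f\simeq\omega$. All these loops lie in $\Gamma''$, so their polynomials vanish for $G=H_1(\Sigma)$. By Lemma \ref{same}, their pairings are hyperbolic.

The nanoword $w_\xi$ of the lift of $f$ to $\Sigma_\xi$ consists of the letters with $\xi\cdot f_A=0$. If $\chi$ kills the short vectors of a filling of its pairing, then $\chi_*P_\xi(N)=0$. Hence the rational span of any filling contains $U_\xi$, and $\sigma(p_{w_\xi})\geq2h-2$. In particular $w_\xi\neq w$ for all $\xi\neq0$, so the $f_A$ span $H_1(\Sigma;\FF_3)$. For $\varphi:\ZZ\to\FF_3$, (\ref{int}) now identifies $H_w$ with $H_1(\Sigma;\FF_3)$, and $w^\xi$ with $w_\xi$.

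Let $g=\br w$, and suppose that $2g<h$. Theorem \ref{cover} provides $\xi\neq0$ with $\br{w^\xi}\leq g$. Then $2g\geq2h-2\geq h$ by Theorem \ref{main}, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{fiber} (iv)}
Take $w\in p^{-1}(x)$ of norm $m(x)$, and the $w_i$ of Lemma \ref{chain}. The nanowords $ww_i$ lie in $p^{-1}(x)$. Their norms start at $m(x)$, change by at most $1$ at each step, and reach at least $h/2-m(x)$. As $h$ is arbitrary, every integer $\geq m(x)$ occurs. \qed

\subsection{Remark}
Deleting the letters outside one orbit of $\tau$ does not increase the bridge norm. So the inclusion of a free orbit $\alpha_0\subset\alpha$ preserves the norm, and the norm is unbounded on the kernel of $p$ whenever $\tau\neq\mathrm{id}$.

\section{Further directions and open problems}

1. Is the bridge norm unbounded when $\alpha$ has one element? In this case $e(A,B)=0$ for all letters, so $\nu\leq1$.

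2. Find a criterion deciding between the two values of $m(x)$ in Theorem \ref{fiber}.

3. For a general alphabet, is the least bridge norm on $p^{-1}(x)$ bounded in terms of $\nu(x)$?

4. Is the factor $2$ in $(*)$ optimal for the homomorphisms of Proposition \ref{two}?

\end{document}
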